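# Sharp stability threshold and stable Gross–Pitaevskii states for aligned clusters of arbitrarily many vortices in anisotropic Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rows of $n$ vortices of alternating charge in a harmonic trap of aspect ratio $\alpha$, for arbitrary $n$, in two opposite regimes. In the highly nonlinear particle picture, we prove that the aligned equilibrium exists, is unique, and has a single stability threshold $\alpha_n$. We show that $\alpha_n>4/(3\pi n)$ for every $n$ and that $n\alpha_n\to\sqrt{2/\pi}$. Long rows have a Gaussian density and, in an isotropic trap, exactly $n-2$ unstable modes. In the weakly nonlinear regime, we prove that the full Gross–Pitaevskii equation has spectrally stable aligned $n$-vortex states for every $n\ge2$, at aspect ratios slightly above $1/n$. This includes the exclusion of oscillatory instabilities.

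## I. Introduction

Trapped Bose–Einstein condensates support stationary clusters of vortices with opposite circulations. The simplest are the aligned states: the dipole, the tripole, and longer rows of alternating charge. They bifurcate from the dark soliton stripe, and computations in isotropic traps find only the dipole to be stable [3].

Stockhofe, Kevrekidis and Schmelcher [1], extending [2], proposed that transverse confinement stabilizes rows of any length. Counting pitchfork bifurcations, they predicted stability for $\alpha\le1/(n-1)$. This count cannot detect oscillatory instabilities, as they point out, and they supported it numerically. In their particle model they obtained the thresholds $1$ and $1/\sqrt6$ for $n=2,3$, and treated $n=4$ numerically.

Later work on the particle model also concerns small $n$. Goodman et al. [4] studied the anisotropic dipole. Barry and Kevrekidis [5] examined $n\le6$ in an isotropic trap. They conjectured that a symmetric aligned equilibrium exists for all $n$, and that for $n\ge3$ it is unstable with $n-2$ real directions (their Conjectures 4.5 and 4.6). Polynomial methods give the aligned equilibria for $n\le7$ [6] and further small clusters [7].

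For the Gross–Pitaevskii equation (GPE), there are rigorous bifurcation results in isotropic traps [8,9] and numerical continuations in anisotropic ones [10]. Aftalion, Gravejat and Sandier [11] constructed rows of any length in a strip. We know of no earlier proof of stability for arbitrary $n$ in either model.

Our aim is to treat all $n$, in both regimes considered in [1]. Section II sets up the GPE. Section III introduces the particle picture and a convexity property of alternating charges. Section IV proves existence and uniqueness (Theorem 1), the stability criterion (Theorem 2) and the large-$n$ laws (Theorem 3). These settle the first conjecture of [5], the instability claim of the second, and its count for all sufficiently large $n$. Section V constructs spectrally stable GPE states (Theorem 4). Section VI gives our conclusions.

## II. Model and theoretical setup

We consider the dimensionless repulsive GPE

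$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+\tfrac12(\omega_x^2x^2+\omega_y^2y^2)+|\psi|^2\Big]\psi,\qquad \alpha=\omega_y/\omega_x. \tag{1}
$$

Stationary states have the form $\phi(x,y)e^{-i\mu t}$. Linearizing with the perturbation $(ae^{-i\omega t}+\bar be^{i\bar\omega t})e^{-i\mu t}$ gives the Bogoliubov–de Gennes (BdG) problem, whose spectrum is discrete. A state is *spectrally stable* if all eigenfrequencies $\omega$ are real. Throughout, $n\ge2$ and the vortices are aligned along the $y$-axis.

## III. The particle picture and its convexity

The particle model of [1] for vortices of charges $s_k=\pm1$ contains a precession constant $Q>0$ and an interaction constant $B_0>0$. Measure length in units of $(B_0/2\omega_y^2Q)^{1/2}$ and time in units of $(\omega_y^2Q)^{-1}$. The model becomes

$$
s_k\dot x_k=-\frac{\partial H}{\partial y_k},\qquad s_k\dot y_k=\frac{\partial H}{\partial x_k},\qquad
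H=\frac12\sum_k\Big(\frac{x_k^2}{\alpha^2}+y_k^2\Big)+\sum_{j<k}s_js_k\log\rho_{jk}, \tag{2}
$$

where $\rho_{jk}$ is the distance between vortices $j$ and $k$.

An aligned configuration has $x_k=0$, $y_1<\dots<y_n$ and $s_k=(-1)^k$, up to reversal of all charges. Its gaps are $g_a=y_{a+1}-y_a$. Its interaction energy and the Hessian $L$ of that energy are

$$
E(y)=\sum_{j<k}s_js_k\log(y_k-y_j),\qquad
\langle\xi,L\xi\rangle=-\sum_{j<k}s_js_k\Big(\frac{\xi_k-\xi_j}{y_k-y_j}\Big)^2 .
$$

For equal charges, Stieltjes' classical treatment rests on convexity of each pair term. Here the pair terms have both signs, but their sum is still convex.

**Lemma 1.** *For every aligned configuration and $\xi\in\mathbb R^n$, with $\sigma_a=(\xi_{a+1}-\xi_a)/g_a$,*

$$
\langle\xi,L\xi\rangle\ \ge\ \sum_{a=1}^{n-1}\frac{g_{a-1}}{g_{a-1}+g_a}\,\frac{g_{a+1}}{g_a+g_{a+1}}\,\sigma_a^2 . \tag{3}
$$

*Fractions involving $g_0$ or $g_n$ are read as $1$.*

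*Proof.* Let $n$ be even, and put $p_i=y_{2i}$ and $q_j=y_{2j-1}$. Cauchy's determinant formula gives $e^E=|\det(1/(p_i-q_j))|$. We use the known fact that a Cauchy matrix with interlacing nodes can be scaled to an orthogonal matrix [12]. Indeed, write

$$
R(z)=\prod_i\frac{z-p_i}{z-q_i}=1-\sum_j\frac{w_j}{z-q_j},\qquad v_i=\frac1{R'(p_i)}.
$$

Interlacing gives $w_j>0$, and hence $v_i>0$. The relations $R(p_i)=R(p_k)=0$ and the definition of $v_i$ show that $O_{ij}=\sqrt{v_iw_j}/(p_i-q_j)$ has orthonormal rows.

Put $\theta_{ij}=(\xi_{2i}-\xi_{2j-1})/(p_i-q_j)$. Then

$$
E(y+t\xi)-E(y)=\log\Big|\det\Big(\frac{O_{ij}}{1+t\theta_{ij}}\Big)\Big| .
$$

Let $Z=O^T(O_{ij}\theta_{ij})$. Its squared Frobenius norm is $\|Z\|^2=\sum O_{ij}^2\theta_{ij}^2$. Expanding to second order in $t$ gives

$$
\langle\xi,L\xi\rangle=2\|Z\|^2-\operatorname{tr}Z^2\ \ge\ \sum_{i,j}O_{ij}^2\theta_{ij}^2 .
$$

We keep only adjacent pairs. The residue formulas give

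$$
O_{ij}^2=\prod_{k\ne i}\frac{|q_j-p_k|}{|p_i-p_k|}\ \prod_{l\ne j}\frac{|p_i-q_l|}{|q_j-q_l|}.
$$

For the pair $y_a,y_{a+1}$, the points on its right contribute $r_{a+2}\,r_{a+3}^{-1}\,r_{a+4}\cdots$, where $r_l=(y_l-y_{a+1})/(y_l-y_a)$. Since $r_l<1$ increases with $l$, this product is at least $r_{a+2}=g_{a+1}/(g_a+g_{a+1})$. The points on the left are treated in the same way, which proves (3).

For odd $n$, add a point $y_{n+1}$ with $\xi_{n+1}=0$ and let $y_{n+1}\to\infty$. ∎

## IV. Aligned vortex states in the particle picture

### A. Existence and uniqueness

The equilibrium equations do not involve $\alpha$:

$$
y_k=-\sum_{j\ne k}\frac{s_js_k}{y_k-y_j}. \tag{4}
$$

**Theorem 1.** *For every $n$, Eq. (4) has exactly one solution with $y_1<\dots<y_n$. It satisfies $y_k=-y_{n+1-k}$.*

*Proof.* The solutions are the critical points of $\frac12|y|^2+E(y)$, which is strictly convex by Lemma 1. It remains to show that the minimum is attained.

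In $\prod_{j>k}(y_j-y_k)^{s_js_k}$, pair consecutive factors. Each pair is at least $1$, and the first pair equals $1+g_{k+1}/g_k$. If $n-k$ is odd, one factor is left over. It is at least $(y_n-y_1)^{-1}$, and equals $1/g_{n-1}$ for $k=n-1$. Therefore

$$
e^E\ge\frac{(y_n-y_1)^{1-\lfloor n/2\rfloor}}{g_{n-1}}\prod_{k=1}^{n-2}\Big(1+\frac{g_{k+1}}{g_k}\Big)\ge\frac{(y_n-y_1)^{1-\lfloor n/2\rfloor}}{\min_ag_a}.
$$

So $\frac12|y|^2+E$ diverges at collisions and at infinity, and has a minimizer. The symmetry follows from uniqueness. ∎

From now on $y$ denotes this equilibrium. Multiplying (4) by $y_k$ and summing gives a moment identity also found in [6]:

$$
\sum_ky_k^2=\lfloor n/2\rfloor . \tag{5}
$$

### B. The stability threshold

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $L$ at the equilibrium, and set $\alpha_n=\lambda_n^{-1/2}$. The constant vector has eigenvalue $0$, and (4) says that $Ly=y$.

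**Theorem 2.**

1. *For $\alpha<\alpha_n$, the aligned state is Lyapunov stable under (2).*
2. *For every $\alpha$, each eigenfrequency is real or purely imaginary. The number of nonzero imaginary pairs is $\#\{k:\lambda_k>\alpha^{-2}\}$. In particular, the state is unstable for all $\alpha>\alpha_n$.*
3. *The eigenvalue $\lambda_n$ is simple. The mode that destabilizes at $\alpha_n$ is a zigzag, in which neighbouring vortices move to opposite sides of the axis.*
4. *For $n\ge3$ we have $\alpha_n<1$.*

*Proof.* The Hessian of $H$ is block diagonal, with blocks $\alpha^{-2}-L$ in $x$ and $1+L>0$ in $y$. For $\alpha<\alpha_n$, the equilibrium is a strict local minimum of the conserved quantity $H$. This gives part 1.

Let $S=\operatorname{diag}(s_k)$ and $G=S(1+L)S>0$. Transverse displacements obey the linearized equation $\ddot\xi=-G(\alpha^{-2}-L)\xi$. The squared frequencies are thus the eigenvalues of the symmetric matrix $G^{1/2}(\alpha^{-2}-L)G^{1/2}$. Sylvester's law of inertia gives part 2.

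The off-diagonal entries of $SLS$ are $(y_j-y_k)^{-2}>0$. Each diagonal entry is a sum of at most two alternating sums with decreasing terms, and is positive. The Perron–Frobenius theorem gives part 3.

For $n\ge3$, the eigenvector $y$ does not alternate in sign. Hence $\lambda_n>1$, which is part 4. ∎

For $n=2,3$ the spectra are $\{0,1\}$ and $\{0,1,6\}$, which reproduces the thresholds of [1]. For even $n\ge4$, Eq. (4) shows that $(y_k^2-\frac12)_k$ is an eigenvector with eigenvalue $2$. For $n=4$, the positions $y_k^2=\frac12\big(1\pm\sqrt{2\sqrt2-2}\big)$ from [1] give $\operatorname{tr}L=10+4\sqrt2$. Thus

$$
\alpha_4=(7+4\sqrt2)^{-1/2}\approx0.281 .
$$

### C. Vortex spacings

To estimate $\alpha_n$ we must control every gap. Define

$$
F_a=-\sum_{k\le a}y_k,\qquad \tau_a=F_ag_a .
$$

Then $F_0=F_n=0$ and $F_{a+1}-2F_a+F_{a-1}=-g_a$, so $F$ is concave.

Sum (4) over $k\le a$ and use $1/d=\int_0^\infty e^{-td}dt$. This gives

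$$
F_a=\sum_{k\le a<j}\frac{(-1)^{j-k+1}}{y_j-y_k}=\int_0^\infty e_aU_aV_a\,dt,\qquad e_a=e^{-tg_a}. \tag{6}
$$

Here $U_1=V_{n-1}=1$ and

$$
U_a=1-e_{a-1}U_{a-1},\qquad V_a=1-e_{a+1}V_{a+1}. \tag{7}
$$

In particular, $0<U_a,V_a\le1$.

**Lemma 2.** *We have $\frac13\le\tau_a\le1$ for all $n$ and $a$. Moreover, $\tau_a\to\frac12$ uniformly as $\min(a,n-a)\to\infty$.*

The proof compares extremal gaps, an idea used for repelling particles in [13].

*Proof.* The upper bound follows from (6).

For the lower bound, choose $a$ minimizing $\tau_a$ and put $r_\pm=F_{a\pm1}/F_a$. Then $r_++r_-\le2$ and $g_{a\pm1}\ge g_a/r_\pm$. Equations (6) and (7) give

$$
\tau_a\ge\int_0^\infty e^{-t}(1-e^{-t/r_-})(1-e^{-t/r_+})\,dt,
$$

where a bracket is $1$ if its $r_\pm$ vanishes. The integral decreases in $r_\pm$, so we may take $r_\pm=1\pm\kappa$ with $|\kappa|\le1$. It then equals

$$
\frac13+\frac{\kappa^2(1-\kappa^2)}{3(4-\kappa^2)(3-\kappa^2)}\ge\frac13 .
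$$

Now take any sequence with $\min(a,n-a)\to\infty$. By concavity, $F_{a+j}/F_a\to1$ for each fixed $j$. Along a subsequence, $F_ag_{a+j}\to\hat g_j\in[\frac13,1]$ for all $j\in\mathbb Z$.

Rescale $t$ by $F_a$ in (6). The alternating sums $U,V$ converge for each $t>0$, because their truncation error is bounded by the first omitted term. Dominated convergence gives

$$
1=\int_0^\infty e_jU_jV_j\,dt\qquad(j\in\mathbb Z),
$$

where now $e_j=e^{-t\hat g_j}$ and (7) holds on all of $\mathbb Z$.

Let $g_-=\inf\hat g_j$, $g_+=\sup\hat g_j$, $p=e^{-tg_-}$ and $q=e^{-tg_+}$. By (7), $\inf U\ge1-p\sup U$ and $\sup U\le1-q\inf U$, and likewise for $V$. Hence

$$
\frac{1-p}{1-pq}\le U_j,V_j\le\frac{1-q}{1-pq}.
$$

Letting $\hat g_j$ approach $g_-$ and then $g_+$, we find

$$
\int_0^\infty\frac{p(1-p)^2}{(1-pq)^2}\,dt\ \le\ 1\ \le\ \int_0^\infty\frac{q(1-q)^2}{(1-pq)^2}\,dt . \tag{8}
$$

Put $\vartheta=g_-/(g_-+g_+)\in[\frac14,\frac12]$. Expanding $(1-pq)^{-2}$ shows that (8) implies $\Phi(\vartheta)\le\Phi(1-\vartheta)$, where

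$$
\Phi(t)=\frac1{3t}+\sum_{k\ge1}f_k(t),\qquad f_k(t)=\frac{2(k+1)t^2}{(k+t)(k+2t)(k+3t)} .
$$

For $t\in[\frac14,\frac34]$, the inequality $k(k+3t)\le(k+t)(k+2t)$ gives

$$
f_k'(t)=\frac{4(k+1)t\,(k^3+3k^2t-3t^3)}{[(k+t)(k+2t)(k+3t)]^2}\le\frac{4(k+1)t}{(k+3t)^3}\le\frac87\,\frac{4t}{(k+3t)^2}.
$$

Since $\sum_{k\ge1}(k+3t)^{-2}\le(3t+\frac12)^{-1}$, we get $\sum_kf_k'\le96/77$. Consequently

$$
\Phi(\vartheta)-\Phi(1-\vartheta)\ge(1-2\vartheta)\Big(\frac43-\frac{96}{77}\Big).
$$

The last factor is positive, so $\vartheta=\frac12$ and all $\hat g_j$ are equal. Both integrals in (8) then equal $1/(2g_-)$, so $\hat g_j=\frac12$. ∎

### D. Large clusters

**Theorem 3.** *For every $n$ we have $\alpha_n>4/(3\pi n)$. As $n\to\infty$:*

1. *The measure $\varrho_n=\frac1n\sum_k\delta_{y_k}$ converges weakly to $\varrho=\pi^{-1/2}e^{-y^2}dy$.*
2. *The threshold satisfies $n\alpha_n\to\sqrt{2/\pi}$.*
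3. *For each fixed $k$, $\lambda_k\to k-1$.*

*Proof.* The $k$th row sum of $SLS$ is $2\sum_{j-k\ \mathrm{odd}}(y_j-y_k)^{-2}$. With $g_{\min}=\min_ag_a$, this gives

$$
\lambda_n<\frac{4}{g_{\min}^2}\sum_{j=1,3,5,\dots}\frac1{j^2}=\frac{\pi^2}{2g_{\min}^2}. \tag{9}
$$

By (5), $\max_aF_a=\frac12\sum|y_k|\le n/\sqrt8$. Lemma 2 then gives $g_{\min}\ge\sqrt8/(3n)$, and so $\lambda_n<(3\pi n/4)^2$.

*Part 1.* We use Stein's characterization of the Gaussian. Summation by parts gives, for any function $f$,

$$
\sum_ky_kf(y_k)=\sum_a\tau_a\,\frac{f(y_{a+1})-f(y_a)}{g_a}. \tag{10}
$$

By (5), the measures $\varrho_n$ are tight and $\sum_ag_a\le\sqrt{2n}$. Divide (10) by $n$ and apply Lemma 2. Every weak limit then satisfies $\int yf\,d\varrho=\frac12\int f'\,d\varrho$ for all $f\in C_c^\infty$. This identifies it as the stated Gaussian.

The limit has no atoms and the second moments are bounded. Therefore $F_a/n-e^{-y_a^2}/(2\sqrt\pi)\to0$ uniformly in $a$. By Lemma 2,

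$$
n\,g_a\,e^{-y_a^2}\to\sqrt\pi\qquad\text{uniformly for }y_a\text{ in compact sets.} \tag{11}
$$

*Part 2.* If $\min(a,n-a)\le\sqrt n$, then (5) and Cauchy–Schwarz give $F_a\le n^{3/4}$, so $g_a\ge n^{-3/4}/3$. For all other $a$, Lemma 2 gives $g_a\ge(1-o(1))\sqrt\pi/n$. Thus (9) yields $\limsup\lambda_n/n^2\le\pi/2$.

For the reverse bound, take $\xi_k=s_k$ on $r$ consecutive central sites and $\xi_k=0$ elsewhere. By (11) and the alternating series estimate, $\pi L_{kk}/n^2\to2\sum_{j\ge1}(-1)^{j+1}j^{-2}=\pi^2/6$ at those sites. The Rayleigh quotient gives

$$
\liminf\frac{\pi\lambda_n}{n^2}\ge\frac{\pi^2}6+\frac2r\sum_{j=1}^{r-1}\frac{r-j}{j^2}.
$$

The right side tends to $\pi^2/2$ as $r\to\infty$. Hence $\lambda_n/n^2\to\pi/2$.

*Part 3.* The operator $\mathcal O=-\frac12\partial_y^2+y\partial_y$ on $L^2(\varrho)$ is essentially self-adjoint on $C_c^\infty$, with simple eigenvalues $0,1,2,\dots$. For $f\in C_c^\infty$, Taylor's formula and (4) give

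$$
(Lf)_k=(\mathcal Of)(y_k)+s_kr_n(y_k),\qquad r_n(y)=\sum_js_j\int_0^1(1-t)f''\big(y+t(y_j-y)\big)\,dt. \tag{12}
$$

An alternating sum of ordered samples of a function is bounded by its supremum plus its total variation. So $r_n$ and $r_n'$ are bounded uniformly in $n$.

Suppose that $\sum\xi_k^2=O(n)$ and that the piecewise linear interpolants of $\xi$ are locally equicontinuous. Then

$$
\frac1n\sum_ks_k\xi_kr_n(y_k)\to0. \tag{13}
$$

Indeed, on compact sets neighbouring terms cancel in the limit, and the tails are small by Cauchy–Schwarz and tightness. Equations (12) and (13) and the min–max principle give $\limsup\lambda_k\le k-1$.

Conversely, let $L\xi=\lambda\xi$ with $\lambda$ bounded and $\sum\xi_k^2=n$. Lemma 2 and concavity give $g_a/g_{a\pm1}\le6$. Thus (3) implies $\sum\sigma_a^2\le49\lambda n$. By (11), the interpolants of $\xi$ are bounded in $H^1_{\rm loc}$, so a subsequence converges locally uniformly.

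Apply (10) with $f(y_k)=\xi_k^2\tanh y_k$. This gives

$$
\frac1n\sum_k(y_k\tanh y_k)\,\xi_k^2\le1+14\sqrt\lambda .
$$

No norm escapes to infinity, so orthonormal eigenvectors have orthonormal limits in $L^2(\varrho)$. Testing $L\xi=\lambda\xi$ against $f$ and using (12) and (13) shows that each limit is an eigenfunction of $\mathcal O$ with the limiting eigenvalue. Applied to the first $k$ eigenvectors, this gives $\liminf\lambda_k\ge k-1$. ∎

Two consequences follow.

- Since $0$ and $1$ are exact eigenvalues and $\lambda_3\to2$, the isotropic row has exactly $n-2$ unstable pairs for all sufficiently large $n$.
- Since $\sqrt{2/\pi}\approx0.798$, the condition $\alpha\le1/(n-1)$ is not sufficient for stability in the particle model, for any sufficiently large $n$.

## V. Aligned vortex states: bifurcation from the soliton stripe

We return to the full equation (1), near the resonance $\alpha=1/n$. Put $X=\sqrt{\omega_x}\,x$ and $Y=\sqrt{\omega_y}\,y$. Let $\gamma_{pq}=\gamma_p(X)\gamma_q(Y)$ be the normalized oscillator states, and $N_X,N_Y$ the number operators. For small $\varepsilon>0$, set

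$$
\alpha=\frac1n+\frac{\varepsilon}{n^2},\qquad
\mu=\frac{3\omega_x+\omega_y}2+\frac{\varepsilon\nu\omega_x}n,\qquad
\phi=\Big(\frac{2\pi\varepsilon\omega_x}n\Big)^{1/2}u .
$$

The stationary equation becomes

$$
Du+2\pi\varepsilon|u|^2u=0,\qquad D=K-n+\varepsilon(N_Y/n-\nu),\qquad K=nN_X+N_Y . \tag{14}
$$

We call $np+q$ the *level* of $\gamma_{pq}$, and write $\Pi_\ell$ for the projection onto level $\ell$. Level $n$ is spanned by $\gamma_{10}$ and $\gamma_{0n}$.

Define the overlaps $[ijkl]=\sqrt{2\pi}\int\gamma_i\gamma_j\gamma_k\gamma_l$. Standard Hermite integrals give, for even $j+k$,

$$
[00jk]^2=\frac{((j+k-1)!!)^2}{2^{j+k}j!\,k!},\qquad c_k:=[00kk]=\frac{(2k-1)!!}{2^kk!}=\frac2\pi\int_0^{\pi/2}\sin^{2k}t\,dt. \tag{15}
$$

Also $[1111]=\frac34$, $[1122]=\frac7{16}$ and $[1102]=\frac{\sqrt2}8$. The sequence $c_k$ is decreasing and strictly convex. Put $\nu_n=3/(3-2c_n)$, which is the two-mode bifurcation value of [1].

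**Theorem 4.** *For each $n\ge2$ there is $\eta>0$ with the following property. Let $J\subset(\nu_n,\nu_n+\eta)$ be compact, and let $R$ exceed the largest zero of the Hermite polynomial $H_n$. For all sufficiently small $\varepsilon>0$ and all $\nu\in J$, Eq. (14) has a solution*

$$
u=A\gamma_{10}+iB\gamma_{0n}+O(\varepsilon),\qquad A,B>0,
$$

*such that:*

1. *It has exactly $n$ zeros in the disc $X^2+Y^2\le R^2$. They lie on the $Y$-axis and have alternating charges $\pm1$.*
2. *It is spectrally stable.*

Thus every aspect ratio in some interval $(1/n,\,1/n+\delta_n)$ admits stable $n$-vortex states, over an interval of chemical potentials. We follow the Lyapunov–Schmidt and Krein signature approach used for isotropic traps in [8]. The main task is to exclude instability in all $n$ resonant blocks, for every $n$.

### A. Existence

Let $d=[nnnn]$. On level $n$, for $\varphi=\zeta_1\gamma_{10}+\zeta_2\gamma_{0n}$, the reduced energy $\langle(N_Y/n-\nu)\varphi,\varphi\rangle+\pi\int|\varphi|^4$ equals

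$$
\mathcal E=-\nu|\zeta_1|^2+(1-\nu)|\zeta_2|^2+\tfrac38|\zeta_1|^4+\tfrac{c_n}2|\zeta_1|^2|\zeta_2|^2+\tfrac d2|\zeta_2|^4+c_n(\operatorname{Re}\bar\zeta_1\zeta_2)^2 .
$$

Cauchy–Schwarz gives $d\ge c_n^2$. So the first five terms are strictly convex in $(|\zeta_1|^2,|\zeta_2|^2)$.

The point $(\zeta_1,\zeta_2)=(A,iB)$ is critical when

$$
\tfrac34A^2+\tfrac{c_n}2B^2=\nu,\qquad \tfrac{c_n}2A^2+dB^2=\nu-1 .
$$

At $\nu=\nu_n$ the solution has $B=0$ and $A^{-2}=\frac34-\frac{c_n}2$. For slightly larger $\nu$, both $A^2$ and $B^2$ are positive. The Hessian of $\mathcal E$ at $\varphi=A\gamma_{10}+iB\gamma_{0n}$ is then nonnegative, and its kernel is the phase direction $i\varphi$.

We work in the domain of $K$, which embeds in $H^2\subset L^\infty$, and impose the symmetry $\overline{u(X,Y)}=-u(-X,Y)$. This symmetry is preserved by (14) and removes the phase direction.

Write $u=u_0+\varepsilon w$, with $u_0$ in level $n$ and $\Pi_nw=0$. With $\mathcal G(u)=(N_Y/n-\nu)u+2\pi|u|^2u$, Eq. (14) reads

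$$
\Pi_n\mathcal G(u)=0,\qquad (K-n)w+(1-\Pi_n)\mathcal G(u)=0 .
$$

At $\varepsilon=0$ and $u_0=\varphi$, the derivative in $(u_0,w)$ is triangular with invertible diagonal blocks. The implicit function theorem gives $u=\varphi+O(\varepsilon)$, uniformly for $\nu\in J$. By elliptic regularity, this also holds in $C^1$ on the disc.

The zeros of $\varphi$ are the points $(0,h_k)$ with $H_n(h_k)=0$. They are nondegenerate, and their Jacobians alternate in sign with $H_n'(h_k)$. They therefore persist, and no other zeros appear in the disc. The reflection symmetry keeps them on the axis. This proves part 1.

### B. The resonant blocks

With frequencies in units of $\omega_x/n$, the BdG problem for $z=(a,b)$ is

$$
\mathcal Hz=\omega\Sigma z,\qquad
\mathcal H=D+\varepsilon W_u,\qquad
W_u=2\pi\begin{pmatrix}2|u|^2&u^2\\ \bar u^2&2|u|^2\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
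$$

For $0\le m\le n$, let $M_m$ be the compression of $N_Y/n-\nu+W_\varphi$ to the space with $a$ in level $n+m$ and $b$ in level $n-m$. A *neutral eigenvector* of $M_m$ is a vector $z\ne0$ with $M_mz=\lambda\Sigma z$ for some $\lambda\in\mathbb C$ and $\langle\Sigma z,z\rangle=0$. Such a vector also satisfies $\langle M_mz,z\rangle=0$.

**Lemma 3.** *For $\nu$ near $\nu_n$, none of $M_1,\dots,M_n$ has a neutral eigenvector.*

*Proof.* By compactness of the unit sphere, this property is open in the matrix entries. So we may take $\nu=\nu_n$ and $B=0$. Divide $M_m$ by $A^2$, and put $\delta=(\frac34-\frac{c_n}2)/n$.

Let $e$ be the coefficient of $\gamma_{0,n-m}$ in $b$. Let $f$ and $h$ be the coefficients of $\gamma_{0,n+m}$ and $\gamma_{1m}$ in $a$. With $I=[0,0,n-m,n+m]$, the entries are

$$
\begin{aligned}
M_{ee}&=\delta(n-m)-\tfrac34+c_{n-m}, & M_{ff}&=\delta(n+m)-\tfrac34+c_{n+m},\\
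M_{hh}&=\delta m-\tfrac34+\tfrac32c_m, & M_{ef}&=I/2 .
\end{aligned}
$$

The coordinate $h$ decouples by parity in $X$.

*Case $m<n$.* Here $e,f,h$ are the only coordinates. Strict convexity of $c_k$ and Cauchy–Schwarz give

$$
M_{ee}+M_{ff}=c_{n-m}+c_{n+m}-c_n>\tfrac12(c_{n-m}+c_{n+m})\ge|I| .
$$

Thus $\langle M_mz,z\rangle>0$ whenever $h=0$ and $|e|=|f|\ne0$. So a neutral eigenvector must have $h\ne0$. Then $\lambda=M_{hh}$ and $e\ne0$, and the equations for $(e,f)$ force $PP'=I^2/4$, where

$$
\begin{aligned}
P&=M_{ff}-M_{hh}=\tfrac34-\tfrac12c_n+c_{n+m}-\tfrac32c_m,\\
P'&=M_{ee}+M_{hh}=-\tfrac34-\tfrac12c_n+c_{n-m}+\tfrac32c_m .
\end{aligned}
$$

We show that this equality never holds. For $m=1$, Eq. (15) gives

$$
P=\frac{nc_n}{2n+2},\qquad P'=\frac{(2n+1)c_n}{4n-2},\qquad I^2=\frac{nc_n^2}{n+1}.
$$

Hence $PP'=\frac{2n+1}{2n-1}\cdot\frac{I^2}4\ne\frac{I^2}4$.

For $2\le m<n$, let $v$ denote the exponent of $2$ in a rational number. By (15), $v(c_k)=-k-v(k!)$, which is strictly decreasing in $k$. The unique term of smallest valuation is $c_{n+m}$ in $P$ and $-c_n/2$ in $P'$. Therefore

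$$
\begin{aligned}
v(PP')&=-2n-m-1-v(n!)-v((n+m)!),\\
v(I^2/4)&=-2n-2-v((n-m)!)-v((n+m)!).
\end{aligned}
$$

The second value exceeds the first by $m-1+v(n!)-v((n-m)!)\ge1$. So again $PP'\ne I^2/4$.

*Case $m=n$.* Level $2n$ also contains $\gamma_{20}$, with coefficient $g$. The additional nonzero entries are $M_{gg}=\frac18$, $M_{eg}=\frac{\sqrt2}8$ and $M_{fg}=\frac{\sqrt2}4I$. The quadratic form is

$$
\tfrac14\Big|e+\frac g{\sqrt2}+2If\Big|^2+\Big(\tfrac34-c_n+c_{2n}-I^2\Big)|f|^2+c_n|h|^2 .
$$

Since $I^2\le c_{2n}$ and $c_n<\frac34$, it vanishes only when $f=h=0$ and $g=-\sqrt2e$. This is the dipole (Kohn) mode in $x$. It has $\langle\Sigma z,z\rangle=|e|^2$, so it is not neutral. ∎

### C. Spectral stability

Choose $\eta$ so that Lemma 3 and the construction of Section V A apply on $(\nu_n,\nu_n+\eta)$. Suppose that part 2 of Theorem 4 fails. Then there are sequences $\varepsilon\to0$ and $\nu\to\nu_*\in J$ with nonreal eigenfrequencies $\omega$ and unit eigenvectors $z=(a,b)$. By the symmetry $\omega\mapsto-\bar\omega$, we may assume $\operatorname{Re}\omega\ge0$.

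Since $\mathcal H$ is self-adjoint and $\omega$ is not real,

$$
\langle\Sigma z,z\rangle=\langle\mathcal Hz,z\rangle=0 .
$$

In particular, $\|a\|^2=\|b\|^2=\frac12$.

The operators $W_u$ converge to $W_\varphi$ in norm, so $(D-\omega)a=O(\varepsilon)$ and $(D+\omega)b=O(\varepsilon)$. The second relation places $-\omega$ within $O(\varepsilon)$ of an eigenvalue of the self-adjoint operator $D$. As $\operatorname{Re}\omega\ge0$, that eigenvalue belongs to a level at most $n$.

Along a subsequence, therefore, $\omega=m+\varepsilon\lambda$ with fixed $m\in\{0,\dots,n\}$ and convergent $\lambda$. All other levels are separated by a fixed gap, so

$$
a=\Pi_{n+m}a+O(\varepsilon),\qquad b=\Pi_{n-m}b+O(\varepsilon).
$$

Project the equation onto these levels, divide by $\varepsilon$, and pass to a convergent subsequence. The limit is a neutral eigenvector of $M_m$. For $m\ge1$, this contradicts Lemma 3.

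For $m=0$ we must remove the phase mode $z_*=(u,-\bar u)$, which satisfies $\mathcal Hz_*=0$. Write $z=z'+tz_*$ with $z'\perp z_*$. Since $\omega\ne0$, we have $z'\ne0$, and we renormalize so that $\|z'\|=1$. Then

$$
\mathcal Hz'=\omega\Sigma z'+\omega t\,\Sigma z_*,\qquad \langle\mathcal Hz',z'\rangle=0 .
$$

Both $\Pi_n\mathcal Hz'$ and $\omega$ are $O(\varepsilon)$, while $\|\Pi_nz_*\|$ stays away from zero. Projecting onto level $n$ thus gives $\omega t=O(\varepsilon)$. It follows that $Dz'=O(\varepsilon)$ and $(1-\Pi_n)z'=O(\varepsilon)$. Hence

$$
0=\varepsilon^{-1}\langle\mathcal Hz',z'\rangle=\langle M_0\Pi_nz',\Pi_nz'\rangle+o(1).
$$

In the limit we obtain a unit vector, orthogonal to $(\varphi,-\bar\varphi)$, on which the form of $M_0$ vanishes. But $M_0$ is the complexified Hessian of $\mathcal E$. By Section V A it is nonnegative, with kernel spanned by $(\varphi,-\bar\varphi)$. This contradiction completes the proof of Theorem 4. ∎

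## VI. Conclusions and outlook

The stabilization of arbitrarily long vortex rows, predicted in [1,2], holds rigorously in both limiting descriptions. In the particle picture the row is unique and nonlinearly stable below a single threshold, $\alpha_n\sim\sqrt{2/\pi}/n$, at which it buckles into a zigzag. In the full GPE, spectrally stable rows of every length exist just above $\alpha=1/n$, with all background modes taken into account.

Three questions remain open. Theorems 1–3 concern the model (2), and we have not proved that its threshold is the large-$\mu$ limit of the GPE threshold. Theorem 4 covers a small-amplitude window whose size depends on $n$, and gives no information at intermediate chemical potentials. Finally, the exact isotropic count $n-2$ is proved here only for $n\le4$ and for sufficiently large $n$. By Theorem 2, the remaining cases are equivalent to $\lambda_3>1$.
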